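\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\begin{document}
\title[Existence range of symmetric ground states]{The existence range of symmetric ground states of supercritical problems of Brezis-Nirenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of parameters $\lambda$ for which the Dirichlet problem for
\[
-\Delta v=\lambda v+|v|^{p-2}v,\qquad p=\tfrac{2(N-k)}{N-k-2},\quad 1\le k\le N-3,
\]
has an $O(k+1)$-invariant ground state in a domain of revolution in $\R^N$ which stays away from its axis. Clapp, Pistoia and Szulkin found an existence threshold between any two consecutive symmetric eigenvalues. We prove that a ground state exists at every threshold. We show that the first threshold is always positive, and find its optimal lower bound in terms of the outer radius of the domain. If $N-k\ge5$, ground states exist for all large $\lambda$, and we determine exactly which patterns of intervals of nonexistence occur. If $N-k=4$ they exist for a set of parameters of density one, and if $N-k=3$ for a set of lower density greater than $5/8$.
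\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}
\left\{\begin{array}{ll}
-\Delta v=\lambda v+|v|^{p-2}v&\text{in }\Omega,\\
\hspace{0.6cm}v=0&\text{on }\partial\Omega,
\end{array}\right.\tag{$\wp_\lambda$}\label{prob}
\end{equation}
in the domain of revolution
\[
\Omega:=\{(y,z)\in\R^{k+1}\times\R^{N-k-1}:(|y|,z)\in\Theta\}.
\]
Here $1\le k\le N-3$, $n:=N-k$, the profile $\Theta$ is a bounded smooth domain with closure in $(0,\infty)\times\R^{n-1}$, and $p:=\frac{2n}{n-2}$. This exponent is critical in dimension $n$ and supercritical in dimension $N$.

The case $k=0$ is the problem of Brezis and Nirenberg \cite{bn}. Below the first eigenvalue it has a ground state for all $\lambda>0$ if $n\ge4$, and only above a positive threshold if $n=3$. Druet \cite{d} proved that there is none at that threshold. Above the first eigenvalue, solutions were found in \cite{cafp} and ground states in \cite{sww}, for all $\lambda$ if $n\ge5$ and off the spectrum if $n=4$. Least energy solutions have recently been obtained at the eigenvalues for $n=4$ \cite{hlww}, and under a positive mass condition for $n=3$ \cite{cp}.

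For $k\ge1$ and $\lambda=0$ there is no nontrivial solution if $\Theta$ is a ball \cite{pa} or, more generally, doubly starshaped \cite{cfp}. Symmetric ground states were studied by Clapp, Pistoia and Szulkin \cite{cps}, whose terminology we adopt. Consider the energy functional of \eqref{prob} on the space of functions in $H^1_0(\Omega)$ which are invariant under the action of $O(k+1)$ on $y$. An \emph{$O(k+1)$-invariant ground state} is a critical point whose energy is the infimum of all positive Palais-Smale levels. We write
\[
\G=\G(\Theta):=\{\lambda\in\R:\eqref{prob}\text{ has an }O(k+1)\text{-invariant ground state}\}.
\]
Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on invariant functions, repeated according to multiplicity, and set
\[
\lambda_0:=0,\qquad \alpha:=\min_{\overline\Theta}x_1,\qquad\beta:=\max_{\overline\Theta}x_1 .
\]

By \cite[Theorem 1.1]{cps}, $\G\subset(0,\infty)$ and, whenever $\lambda_m<\lambda_{m+1}$, there is a threshold $\lambda_{m,*}\in[\lambda_m,\lambda_{m+1})$ such that
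\begin{equation}\label{old}
(\lambda_{m,*},\lambda_{m+1})\subset\G,\qquad[\lambda_m,\lambda_{m,*})\cap\G=\emptyset .
\end{equation}
For $k\ge2$ the same theorem gives a positive lower bound for $\lambda_{0,*}$, which is at most $(k-1)^2/(4\beta^2)$. The bound $k^2/(4\beta^2)$ holds for all $k$ if $\beta/\alpha\le n/(n-2)$ \cite[Proposition 4.4]{cps}. Problem 1 in \cite{cps} asks whether $\lambda_{0,*}>0$ in every domain when $k=1$, whether $\lambda_{m,*}>\lambda_m$ for $m\ge1$, and whether $\lambda_{m,*}\in\G$. We know of no later progress on these questions.

Our main result answers all three. Put $\lambda_{m,*}:=\lambda_m$ if $\lambda_m=\lambda_{m+1}$. The intervals of nonexistence are then indexed by
\[
E(\Theta):=\{m\ge0:\lambda_{m,*}>\lambda_m\}.
\]
Let $\mathsf j_k$ be the first positive zero of the Bessel function of the first kind of order $\frac{k-1}2$. Thus $\mathsf j_k^2$ is the first Dirichlet eigenvalue of the unit ball in $\R^{k+1}$.

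\begin{theorem}\label{main}
Let $1\le k\le N-3$ and $n=N-k$.
\begin{enumerate}
\item[(a)] For every $\Theta$, \ $\G=\bigcup_{m\ge0}[\lambda_{m,*},\lambda_{m+1})$.

\item[(b)] For every $\Theta$,
\[
\lambda_{0,*}>\frac{\mathsf j_k^2}{(\beta^{k+1}-\alpha^{k+1})^{2/(k+1)}}>\frac{\mathsf j_k^2}{\beta^2}.
\]
The constant is optimal: $\inf_\Theta\beta^2\lambda_{0,*}=\mathsf j_k^2$.

\item[(c)] If $n\ge5$, then $\G$ contains a half-line for every $\Theta$. More precisely, if $r$ is the radius of a ball in $\Theta$ which touches $\{x_1=\alpha\}$, then
\[
\lambda\in\G\qquad\text{for all }\lambda\ge C(n,k)\max\{\alpha^{-2},r^{-2}\}.
\]
In lower dimensions, for every $\Theta$ and as $\Lambda\to\infty$,
\begin{align*}
\big|[0,\Lambda]\smallsetminus\G\big|&=O(\Lambda/\log\Lambda)&&\text{if }n=4,\\
\limsup\Lambda^{-1}\big|[0,\Lambda]\smallsetminus\G\big|&<3/8&&\text{if }n=3.
\end{align*}

\item[(d)] If $n\ge5$, a subset of $\mathbb N\cup\{0\}$ equals $E(\Theta)$ for some $\Theta$ if and only if it is finite and contains $0$. If $n=3,4$, then $E(\Theta)\cap\{1,\dots,M\}$ can be prescribed arbitrarily, for every $M$.
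\end{enumerate}
\end{theorem}

Since $\mathsf j_k>k/2$, statement (b) improves all the bounds quoted above. For instance, when $k=2$ it replaces a constant not larger than $1/4$ by $\pi^2$. Statement (a) is the opposite of what happens at the first threshold for $k=0$. We have not been able to decide whether $\G$ always contains a half-line when $n=3,4$.

As in \cite{cps}, we work with a critical problem in $\Theta$ with weight $x_1^k$. The usual existence results for weighted problems need the weight to be flat at an extremum, see e.g.\ \cite{ey,hy}. Here the minimum lies on the boundary and the gradient does not vanish there. This produces remainder terms in the sharp Sobolev inequality, which give (a) and (b). On the other hand, the weight is almost constant at the scale $\lambda^{-1/2}$ when $\lambda$ is large. We exploit this through an existence criterion which does not involve the eigenfunctions. It comes from the dual variational method, used for critical problems in \cite{as,ey}. For $n=3,4$ we combine it with the classical relation between the argument of a Herglotz function and the distribution of its boundary values, cf.\ \cite{bp}.

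Section \ref{sec:w} contains the reduction and the criterion. The Sobolev inequalities are proved in Section \ref{sec:non} and applied to the thresholds in Section \ref{sec:thr}. Large parameters are treated in Section \ref{sec:large}. In Section \ref{sec:pre} we construct the domains in (d) and complete the proof of Theorem \ref{main}. Section \ref{sec:open} discusses what remains open.

\section{Ground states of the weighted critical problem}\label{sec:w}

Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $d\mu:=x_1^k\,dx$. Let $|\cdot|_s$ be the norm of $L^s(\Theta,\mu)$, and set
\[
Lu:=-x_1^{-k}\operatorname{div}(x_1^k\nabla u),\quad
\|u\|^2:=\int_\Theta|\nabla u|^2d\mu,\quad
Q_\lambda(u):=\|u\|^2-\lambda|u|_2^2 .
\]
The Dirichlet eigenvalues of $L$ are the numbers $\lambda_i$, $i\ge1$. We fix corresponding eigenfunctions $e_i$, orthonormal in $L^2(\Theta,\mu)$. The substitution $v(y,z)=u(|y|,z)$ identifies the invariant ground states of \eqref{prob} with the ground states of
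\begin{equation}
Lu=\lambda u+|u|^{p-2}u,\qquad u\in H^1_0(\Theta),\tag{$\wp^\#_\lambda$}\label{red}
\end{equation}
whose functional is $J_\lambda(u):=\frac12Q_\lambda(u)-\frac1p|u|_p^p$. Let $S$ be the best Sobolev constant in $\R^n$, and put
\[
\sigma:=\alpha^{2k/n}S,\qquad q:=\frac p{p-1}=\frac{2n}{n+2}.
\]
Note that $\frac2q=1+\frac2n$, $\frac2p=1-\frac2n$ and $\frac{2p}n=p-2$.

Let $\ell_\lambda$ be the infimum of the positive Palais-Smale levels of $J_\lambda$, and let $Z_\lambda:=\operatorname{span}\{e_i:\lambda_i\le\lambda\}$. We use the following facts from \cite[formula (2.3), Theorem 2.1 and Corollary 2.3]{cps}: for every $\lambda\in\R$,
\begin{equation}\label{minimax}
0<\ell_\lambda=\inf_{w\in H_0^1(\Theta)\smallsetminus Z_\lambda}\ \max_{t>0,\,z\in Z_\lambda}J_\lambda(tw+z)\le\tfrac1n\sigma^{n/2},
\end{equation}
and a ground state exists if the last inequality is strict. A nontrivial solution satisfies $\ell_\lambda\le J_\lambda(u)=\frac1n|u|_p^p$. Therefore
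\begin{equation}\label{char}
\lambda\in\G\iff\eqref{red}\text{ has a solution with }0<|u|_p^{p-2}\le\sigma .
\end{equation}

\begin{lemma}\label{dual}
If some $\phi\in H^2(\Theta)\cap H^1_0(\Theta)$ satisfies $|(L-\lambda)\phi|_q^2<\sigma Q_\lambda(\phi)$, then $\lambda\in\G$.
\end{lemma}

\begin{proof}
Set $f:=(L-\lambda)\phi$ and $\sigma':=|f|_q^2/Q_\lambda(\phi)<\sigma$. Since $Q_\lambda\le0$ on $Z_\lambda$, we have $\phi\notin Z_\lambda$. For $u=t\phi+z$ with $z\in Z_\lambda$,
\begin{align*}
Q_\lambda(u)&\le t^2Q_\lambda(\phi)+2t\int fz\,d\mu=2t\int fu\,d\mu-t^2Q_\lambda(\phi)\\
&\le\frac{\left(\int fu\,d\mu\right)^2}{Q_\lambda(\phi)}\le\sigma'|u|_p^2 .
\end{align*}
Hence $J_\lambda(u)\le\frac1n(\sigma')^{n/2}$, and \eqref{minimax} gives $\ell_\lambda<\frac1n\sigma^{n/2}$.
\end{proof}

Taking $\phi=e_{m+1}$ and using $|e_{m+1}|_q^2\le\mu(\Theta)^{2/n}$, we recover a weighted form of the estimate of Cerami, Fortunato and Struwe \cite{cfs}:
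\begin{equation}\label{gap}
\lambda_{m+1}-\lambda_m<\sigma\mu(\Theta)^{-2/n}\quad\Longrightarrow\quad m\notin E(\Theta).
\end{equation}

\section{Nonexistence of ground states for small parameters}\label{sec:non}

We start by replacing $x_1$ with a weighted volume coordinate.

\begin{lemma}\label{straight}
If $a\in C^1[\alpha,\beta]$ is positive and $0\ne w\in H^1_0(\Theta)$ then, with $a=a(x_1)$,
\[
\int_\Theta a|\nabla w|^2dx>\sigma\Big(\int_\Theta a|w|^pdx\Big)^{2/p}+\int_\Theta\Big(a-\frac{\alpha^{2k}}a\Big)|\partial_1w|^2dx .
\]
\end{lemma}

\begin{proof}
Let $s:=\alpha^{-k}\int_\alpha^{x_1}a(t)\,dt$ and $W(s,x'):=w(x)$, extended by zero. Then $a\,dx=\alpha^k\,ds\,dx'$ and $\partial_sW=\alpha^ka^{-1}\partial_1w$. Sobolev's inequality is strict for $W$, because $W$ has compact support. So
\begin{align*}
\int_\Theta\Big(\frac{\alpha^{2k}}a|\partial_1w|^2+a|\nabla_{x'}w|^2\Big)dx
&=\alpha^k\int_{\R^n}|\nabla W|^2\\
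&>\alpha^kS\Big(\int_{\R^n}|W|^p\Big)^{2/p}=\sigma\Big(\int_\Theta a|w|^pdx\Big)^{2/p}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
Let $R:=(\beta^{k+1}-\alpha^{k+1})^{1/(k+1)}$ and $\eta:=\frac{p-2}{3\beta}$. Every nonzero $u\in H^1_0(\Theta)$ satisfies
\begin{align}
\|u\|^2&>\sigma|u|_p^2+\mathsf j_k^2R^{-2}|u|_2^2,\label{sob1}\\
\|u\|^2&\ge\sigma\Big(\int_\Theta\big(1+\eta(x_1-\alpha)\big)|u|^pd\mu\Big)^{2/p}.\label{sob2}
\end{align}
\end{proposition}

\begin{proof}
Given $\varphi\in C_c^\infty(\alpha,\beta)$, write $\varphi(t)=\psi(r)$ with $r^{k+1}=t^{k+1}-\alpha^{k+1}$. Then $r^kdr=t^kdt$. Moreover $t^{2k}\ge r^{2k}+\alpha^{2k}$, because $\frac{2k}{k+1}\ge1$. Viewing $\psi$ as a radial function in the ball of radius $R$ in $\R^{k+1}$, we get
\begin{align*}
\int_\alpha^\beta\Big(t^k-\frac{\alpha^{2k}}{t^k}\Big)\varphi'(t)^2dt
&=\int_0^R\frac{t^{2k}-\alpha^{2k}}{r^{2k}}\psi'(r)^2r^kdr\\
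&\ge\int_0^R\psi'(r)^2r^kdr\ge\frac{\mathsf j_k^2}{R^2}\int_\alpha^\beta\varphi^2t^kdt .
\end{align*}
By density this applies to $u(\cdot,x')$ for almost every $x'$. Integration in $x'$ and Lemma \ref{straight} with $a(t)=t^k$ give \eqref{sob1}.

For \eqref{sob2} we use the substitution $u=g(x_1)w$ of \cite[Lemma 4.2]{cps}, with $g(t):=1-\frac{t-\alpha}{3\beta}\in[\frac23,1]$. Set $a(t):=t^kg(t)^2$. Since $(t^kg')'\le0$, an integration by parts yields
\[
\|u\|^2=\int_\Theta\big(a|\nabla w|^2-(x_1^kg')'gw^2\big)dx\ge\int_\Theta a|\nabla w|^2dx .
\]
We have $a'/a\ge k/t-1/\beta\ge0$, so $a\ge\alpha^k$. Lemma \ref{straight} now gives $\|u\|^2\ge\sigma(\int g^{2-p}|u|^pd\mu)^{2/p}$. Finally, $g^{2-p}\ge1+\eta(t-\alpha)$ by convexity.
\end{proof}

\begin{corollary}\label{first}
If $\lambda\le\mathsf j_k^2R^{-2}$, then $\lambda\notin\G$. Moreover, $\inf_\Theta\beta^2\lambda_{0,*}=\mathsf j_k^2$.
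\end{corollary}

\begin{proof}
For such $\lambda$, a nontrivial solution satisfies $|u|_p^p=Q_\lambda(u)>\sigma|u|_p^2$ by \eqref{sob1}. So $\lambda\notin\G$ by \eqref{char}. In particular, $\beta^2\lambda_{0,*}\ge\mathsf j_k^2$.

Let $\varepsilon>0$. Points have zero capacity in $\R^{k+1}$, so there is $\psi\in C_c^\infty(0,1)$ with $\int(\psi')^2t^kdt<(\mathsf j_k^2+\varepsilon)\int\psi^2t^kdt$. Choose $\chi\in C_c^\infty(\R^{n-1})$ with $\int|\nabla\chi|^2<\varepsilon\int\chi^2$. If $\Theta$ contains the support of $\psi(x_1)\chi(x')$ and $\beta\le1$, then $\beta^2\lambda_{0,*}<\lambda_1<\mathsf j_k^2+2\varepsilon$.
\end{proof}

\section{Existence of ground states at the thresholds}\label{sec:thr}

We show that ground states cannot converge weakly to zero, unless $\lambda$ approaches an eigenvalue from the left. The estimate is uniform in the domain, as will be needed in Section \ref{sec:pre}.

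\begin{lemma}\label{spec}
Let $0<\lambda<\nu$, assume that $L$ has no eigenvalue in $(\lambda,\nu)$, and set $\Gamma:=\nu/(\nu-\lambda)$. Let $u\neq0$ solve \eqref{red}, and let $w\in H^1_0(\Theta)$ solve $Lw=|u|^{p-2}u$. Then
\[
|u|_p^{p-2}\ge\sigma/\Gamma\qquad\text{and}\qquad|u|_p^p\le\|w\|^2+\lambda\Gamma|w|_2^2 .
\]
\end{lemma}

\begin{proof}
The coefficients of $u$ and $w$ in the basis $(e_i)$ satisfy $(\lambda_i-\lambda)u_i=\lambda_iw_i$. Hence
\[
|u|_p^p=\sum_i(\lambda_i-\lambda)u_i^2\le\sum_{\lambda_i\ge\nu}\frac{\lambda_i^2}{\lambda_i-\lambda}w_i^2 .
\]
For $\lambda_i\ge\nu$ the last fraction is bounded by both $\lambda_i+\lambda\Gamma$ and $\Gamma\lambda_i$. This proves the second assertion, and also $|u|_p^p\le\Gamma\|w\|^2$. The first assertion follows, since $\|w\|^2\le|u|_p^{p-1}|w|_p\le\sigma^{-1/2}|u|_p^{p-1}\|w\|$.
\end{proof}

\begin{proposition}\label{nonvan}
Fix a profile $\Theta^*$ and numbers $0<\bar\lambda<\nu$. There is $c>0$ with the following property. Let $\Theta\subset\Theta^*$ be a profile with the same value of $\alpha$. Let $\lambda\in(0,\bar\lambda]$, and assume that $L$ has no Dirichlet eigenvalue on $\Theta$ in $(\lambda,\nu)$. Then every solution of \eqref{red} with $0<|u|_p^{p-2}\le\sigma$ satisfies $|u|_2\ge c$.
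\end{proposition}

\begin{proof}
All constants below depend only on $n,k,\Theta^*,\bar\lambda,\nu$. Let $w$ be as in Lemma \ref{spec}, let $\eta$ be the constant in \eqref{sob2} for $\Theta^*$, and set
\[
K:=1+\eta(x_1-\alpha),\qquad A:=|u|_p^p,\qquad X:=\frac1A\int_\Theta(x_1-\alpha)|u|^pd\mu>0 .
\]
By H\"older's inequality and \eqref{sob2},
\[
\|w\|^2\le\int|u|^{p-1}|w|\,d\mu\le\Big(\int K^{1-q}|u|^pd\mu\Big)^{1/q}\sigma^{-1/2}\|w\| .
\]
There is $c_1>0$ such that $K^{1-q}\le1-c_1(x_1-\alpha)$ in $\Theta^*$. As $2/q>1$, we obtain
\begin{equation}\label{w1}
\sigma\|w\|^2\le A^{2/q}(1-c_1X).
\end{equation}

Next, let $\psi_0\in H^1_0(\Theta)$ solve $L\psi_0=w$. Let $\psi\in H^1_0(\Theta^*)$ solve $L\psi=|w|$, with $w$ extended by zero. The maximum principle gives $|\psi_0|\le\psi$. Hardy's inequality in the variable $x_1$, the embedding $H^2\subset W^{1,p}$ and elliptic regularity in $\Theta^*$ give
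\[
\Big|\frac{\psi}{x_1-\alpha}\Big|_p\le C\|\partial_1\psi\|_{L^p(\Theta^*)}\le C\|\psi\|_{H^2(\Theta^*)}\le C|w|_2 .
\]
Therefore
\[
|w|_2^2=\int|u|^{p-2}u\,\psi_0\,d\mu\le C\Big(\int(x_1-\alpha)^q|u|^pd\mu\Big)^{1/q}|w|_2\le C(AX)^{1/q}|w|_2 .
\]
We insert this bound and \eqref{w1} in Lemma \ref{spec} and divide by $A$. Since $A^{2/q-1}=|u|_p^{p-2}\le\sigma$, the result is
\[
1\le1-c_1X+CX^{1+2/n}.
\]
So $X\ge c_2>0$. Using \eqref{sob2} once more, together with $\sigma A^{2/p}\ge A$, we get
\[
A+\lambda|u|_2^2=\|u\|^2\ge\sigma A^{2/p}(1+\eta X)^{2/p}\ge A(1+\eta c_2)^{2/p}.
\]
Lemma \ref{spec} bounds $A$ away from zero, and the claim follows.
\end{proof}

\begin{corollary}\label{attained}
If $\lambda_m<\lambda_{m+1}$, then $\lambda_{m,*}\in\G$.
\end{corollary}

\begin{proof}
By \eqref{old} there are ground states $u_l$ for a sequence of parameters in $(\lambda_{m,*},\lambda_{m+1})$ decreasing to $\lambda_{m,*}$. They satisfy $|u_l|_p^{p-2}\le\sigma$, so the equation shows that they are bounded in $H^1_0(\Theta)$. A subsequence converges, weakly in $H_0^1$ and strongly in $L^2$, to a solution $u$ for $\lambda=\lambda_{m,*}$ with $|u|_p^{p-2}\le\sigma$. Proposition \ref{nonvan} with $\Theta^*=\Theta$ and $\nu=\lambda_{m+1}$ shows that $u\ne0$. Now apply \eqref{char}.
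\end{proof}

Note that this includes the resonant case $\lambda_{m,*}=\lambda_m$.

\section{Existence of ground states for large parameters}\label{sec:large}

We use the standard bubbles
\[
U_\varepsilon(x):=(n(n-2))^{\frac{n-2}4}\Big(\frac{\varepsilon}{\varepsilon^2+|x|^2}\Big)^{\frac{n-2}2}.
\]
They satisfy $-\Delta U_\varepsilon=U_\varepsilon^{p-1}$ and $\int|\nabla U_\varepsilon|^2=\int U_\varepsilon^p=S^{n/2}$. Let $B_r(\zeta)$ be the ball of radius $r$ and center $\zeta$, and $B_r:=B_r(0)$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. In this section integrals and the norms $\|\cdot\|_{L^q}$ refer to Lebesgue measure.

\begin{proposition}\label{five}
Let $n\ge5$. There is $\delta=\delta(n,k)>0$ such that, if $\Theta\cap\{x_1<(1+\delta)\alpha\}$ contains a ball of radius $r$, then $[r^{-2},\infty)\subset\G$.
\end{proposition}

\begin{proof}
We first show that, for small $\varepsilon$, the function $\phi:=\chi U_\varepsilon$ satisfies
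\begin{equation}\label{flat}
\|\Delta\phi+\phi\|_{L^q}^2<S\int(|\nabla\phi|^2-\phi^2).
\end{equation}
Let $b:=\int U_1^2<\infty$. As in \cite{bn}, the right-hand side is $S(S^{n/2}-b\varepsilon^2)+O(\varepsilon^{n-2})$. In $B_1$ write $-\Delta\phi-\phi=U_\varepsilon^{p-1}+g$. Then $g=-U_\varepsilon$ in $B_{1/2}$ and $|g|\le CU_\varepsilon$ in $B_1$. Since $1<q<2$, we have $|s+t|^q\le s^q+qs^{q-1}t+C|t|^q$ for $s\ge0$ and $t\in\R$. Hence
\[
\int|\Delta\phi+\phi|^q\le S^{n/2}+q\int_{B_1}U_\varepsilon g+C\int_{B_1}U_\varepsilon^q .
\]
Here $\int_{B_1}U_\varepsilon g=-b\varepsilon^2+O(\varepsilon^{n-2})$. Also $U_\varepsilon\le C\varepsilon^{3/2}|x|^{-(n+1)/2}$ and $q(n+1)/2<n$. So the last integral is $O(\varepsilon^{3n/(n+2)})$, which is $o(\varepsilon^2)$ because $n\ge5$. It follows that
\[
\|\Delta\phi+\phi\|_{L^q}^2\le S(S^{n/2}-2b\varepsilon^2)+o(\varepsilon^2).
\]
This proves \eqref{flat}. We fix such a $\phi$, depending only on $n$.

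If $\lambda\ge r^{-2}$, some ball $B_{1/\sqrt\lambda}(\zeta)$ lies in $\Theta\cap\{x_1<(1+\delta)\alpha\}$. In this ball $x_1^k=\alpha^k(1+O(\delta))$ and $1/(x_1\sqrt\lambda)\le\delta/2$. Put $\phi_\lambda(x):=\lambda^{(n-2)/4}\phi(\sqrt\lambda(x-\zeta))$. Since $L=-\Delta-\frac k{x_1}\partial_1$, a change of variables gives
\begin{align*}
\sigma Q_\lambda(\phi_\lambda)&=\alpha^{2k/q}\Big(S\int(|\nabla\phi|^2-\phi^2)+O(\delta)\Big),\\
|(L-\lambda)\phi_\lambda|_q^2&=\alpha^{2k/q}\big(\|\Delta\phi+\phi\|_{L^q}^2+O(\delta)\big),
\end{align*}
with constants depending only on $n$ and $k$. For small $\delta$, Lemma \ref{dual} applies.
\end{proof}

In lower dimensions we prescribe $(L-\lambda)\phi$ instead of $\phi$, and average over $\lambda$. Choose $\xi\in\partial\Theta$ with $\xi_1=\alpha$. For $\Lambda>0$ set
\[
\Theta_\Lambda:=\sqrt\Lambda(\Theta-\xi),\qquad a_\Lambda(x):=\Big(1+\frac{x_1}{\alpha\sqrt\Lambda}\Big)^k,\qquad h_\Lambda(t):=\mathbf 1_{\R\smallsetminus\G}(\Lambda t).
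\]
Then $\int_0^1h_\Lambda=\Lambda^{-1}|[0,\Lambda]\smallsetminus\G|$. Let $f\in C_c^\infty(\Theta_\Lambda)$ be real and nonzero. If $\omega\in\mathbb C$ and $\Lambda\omega$ is not an eigenvalue of $L$, let $w\in H^1_0(\Theta_\Lambda,\mathbb C)$ solve
\begin{equation}\label{res}
-\operatorname{div}(a_\Lambda\nabla w)-\omega a_\Lambda w=a_\Lambda f,
\end{equation}
and define
\[
F_{\Lambda,f}(\omega):=\int a_\Lambda fw-\frac1S\Big(\int a_\Lambda|f|^q\Big)^{2/q}.
\]
Arguments of complex numbers will be taken in $[0,\pi]$.

\begin{lemma}\label{poisson}
If $\operatorname{Im}\omega>0$, then
\[
\int_\R\frac{\operatorname{Im}\omega}{|t-\omega|^2}\,h_\Lambda(t)\,dt\le\arg F_{\Lambda,f}(\omega).
\]
\end{lemma}

\begin{proof}
Up to a real additive constant, $F:=F_{\Lambda,f}$ equals $\sum_ic_i^2/(\Lambda^{-1}\lambda_i-\omega)$, with $c_i$ real and $0<\sum c_i^2<\infty$. So $F$ is meromorphic, real on the real axis, and maps the upper half-plane into itself. The bounded harmonic function $\arg F$ is therefore the Poisson integral of $\pi\mathbf 1_{\{F<0\}}$.

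If $\omega=t$ is real and $\Lambda t$ is not an eigenvalue, the function $\phi(x):=\Lambda^{(n-2)/4}w(\sqrt\Lambda(x-\xi))$ satisfies
\[
Q_{\Lambda t}(\phi)-\sigma^{-1}|(L-\Lambda t)\phi|_q^2=\alpha^kF(t).
\]
By Lemma \ref{dual}, $h_\Lambda(t)=0$ if $F(t)>0$. The zeros of $F$ are isolated, so $h_\Lambda\le\mathbf 1_{\{F<0\}}$ almost everywhere.
\end{proof}

We shall use the functions $f_\varepsilon(x):=(\chi U_\varepsilon^{p-1})(x-\zeta)$ for suitable $\zeta$. The mass $I_\varepsilon:=\int f_\varepsilon$ is of exact order $\varepsilon^{(n-2)/2}$, and $f_\varepsilon/I_\varepsilon$ concentrates at $\zeta$. Let $\Phi_\omega$ be the kernel of $(-\Delta-\omega)^{-1}$ in $\R^n$, and $\Phi_0$ the Newtonian kernel. Since $\Phi_0*U_\varepsilon^{p-1}=U_\varepsilon$ and $\int_{|x|>1/2}U_\varepsilon^p=O(\varepsilon^n)$, each of the two terms on the left below equals $S^{n/2}+O(\varepsilon^n)$. Thus
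\begin{equation}\label{hls}
\iint\Phi_0(x-y)f_\varepsilon(x)f_\varepsilon(y)\,dx\,dy-S^{-1}\|f_\varepsilon\|_{L^q}^2=O(\varepsilon^n).
\end{equation}

\begin{proposition}\label{four}
If $n=4$, then $\int_0^1h_\Lambda=O(1/\log\Lambda)$ as $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Take $r:=\Lambda^{1/4}$, $\zeta:=(r,0,0,0)$, $\varepsilon:=r^{-1/2}$, $f:=f_\varepsilon$ and $\omega:=i$. For large $\Lambda$, the interior ball condition at $\xi$ gives $B_r(\zeta)\subset\Theta_\Lambda$. In this ball $a_\Lambda=1+O(\varepsilon^2)$.

The function $w_0:=\Phi_i*f$ is bounded in $H^1(\R^4)$, because $f$ is bounded in $L^q\subset H^{-1}$. Both $w_0$ and its gradient decay exponentially outside $B_2(\zeta)$, uniformly in $\varepsilon$. Cutting it off, we obtain $\tilde w\in H^1_0(B_r(\zeta))$ with $\|\tilde w-w_0\|_{H^1}=O(\varepsilon^2)$. So $\tilde w$ solves \eqref{res} up to an error $O(\varepsilon^2)$ in $H^{-1}(\Theta_\Lambda)$. Since
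\[
\Big|\int a_\Lambda(|\nabla\varphi|^2-i|\varphi|^2)\Big|\ge2^{-1/2}\|\varphi\|_{H^1}^2\qquad\text{for }\varphi\in H_0^1(\Theta_\Lambda,\mathbb C),
\]
the exact solution satisfies $\|w-w_0\|_{H^1}=O(\varepsilon^2)$. Hence $F_{\Lambda,f}(i)=\int fw_0-S^{-1}\|f\|_{L^q}^2+O(\varepsilon^2)$.

In $\R^4$ we have $\Phi_\omega(x)=\frac{i\sqrt\omega}{8\pi|x|}H_1^{(1)}(\sqrt\omega|x|)$. The expansion of the Hankel function at $0$ gives $\Phi_i(x)-\Phi_0(x)=\frac i{8\pi^2}\log\frac2{|x|}+O(1)$ for $|x|\le2$. By \eqref{hls},
\[
F_{\Lambda,f}(i)=\frac i{8\pi^2}\iint\log\frac2{|x-y|}\,f(x)f(y)\,dx\,dy+O(\varepsilon^2).
\]
The integrand is nonnegative, and the points $x,y\in B_\varepsilon(\zeta)$ contribute at least $c\varepsilon^2\log(1/\varepsilon)$. Therefore $\arg F_{\Lambda,f}(i)\le\frac\pi2+C/\log\Lambda$. As $h_\Lambda=1$ on $(-\infty,0]$, Lemma \ref{poisson} yields
\[
\int_0^\infty\frac{h_\Lambda(t)}{1+t^2}\,dt\le\frac C{\log\Lambda}.\qedhere
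\]
\end{proof}

In dimension three the whole-space kernel gives no gain, cf.\ \cite{ey}. We use its reflection at the boundary instead.

\begin{proposition}\label{three}
If $n=3$, then $\limsup_{\Lambda\to\infty}\int_0^1h_\Lambda<3/8$.
\end{proposition}

\begin{proof}
Let $\Lambda\to\infty$ along a sequence which realizes the upper limit, and along which $h_\Lambda$ converges weak-$*$ in $L^\infty(\R)$ to some $h$. The domains $\Theta_\Lambda$ lie in $\R^3_+:=\{x_1>0\}$ and eventually contain each of its compact subsets. Moreover, $a_\Lambda\ge1$ in $\R^3_+$ and $a_\Lambda\to1$ locally uniformly.

Fix a real nonzero $f\in C_c^\infty(\R^3_+)$ and $\omega$ with $\operatorname{Im}\omega>0$. Testing \eqref{res} with $\overline w$ shows that $w$ is bounded in $H^1_0(\R^3_+)$. So it converges weakly to the unique solution of $-\Delta w-\omega w=f$ in that space. With $y^*:=(-y_1,y')$ and $\Phi_\omega(x)=e^{i\sqrt\omega|x|}/(4\pi|x|)$, it follows that $F_{\Lambda,f}(\omega)$ converges to
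\[
F_f(\omega):=\iint\big(\Phi_\omega(x-y)-\Phi_\omega(x-y^*)\big)f(x)f(y)\,dx\,dy-S^{-1}\|f\|_{L^q}^2 .
\]
This number has positive imaginary part. Hence Lemma \ref{poisson} remains true with $h$ and $F_f$ in place of $h_\Lambda$ and $F_{\Lambda,f}$.

The function $F_f$ extends continuously to the positive real axis. For $t>0$, the dilation $f^t(x):=t^{5/4}f(\sqrt t\,x)$ satisfies $F_{f^t}(t)=F_f(1)$. Let $t>0$ be a Lebesgue point of $h$. We apply the limit inequality to $f^t$ and let $\omega\to t$ vertically. This gives
\begin{equation}\label{leb}
\pi h(t)\le\arg F_f(1)\qquad\text{whenever }F_f(1)\ne0 .
\end{equation}

Now take $f=f_\varepsilon$ with $\zeta:=(s/2,0,0)$ and $s:=3\pi/4>2$. The function $\Phi_1-\Phi_0$ is continuous, with value $i/(4\pi)$ at $0$. So \eqref{hls} gives
\[
\lim_{\varepsilon\to0}\frac{F_{f_\varepsilon}(1)}{I_\varepsilon^2}=\frac1{4\pi}\Big(i-\frac{e^{is}}s\Big)=\frac{1+i(\sqrt2s-1)}{4\sqrt2\,\pi s}.
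\]
Since $0<\sqrt2s-1<2.34<1+\sqrt2=\tan\frac{3\pi}8$, the argument of this limit is less than $3\pi/8$. We fix a small $\varepsilon$ and integrate \eqref{leb} over $(0,1)$.
\end{proof}

\section{Domains with prescribed intervals of nonexistence}\label{sec:pre}

A ball placed far from the axis contributes eigenvalues but, except just to the left of them, no solutions of low energy. We use such balls to arrange the spectrum.

\begin{proposition}\label{pattern}
Let $M\ge1$ and $E_0\subset\{1,\dots,M\}$. There is a profile $\Theta$ with $E(\Theta)\cap\{1,\dots,M\}=E_0$. If $n\ge5$, it can be chosen so that $E(\Theta)=\{0\}\cup E_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The parameters.} Fix a ball $D_0$ with closure in $\{x_1>0\}$, and let $\alpha,\sigma$ be its constants. By Corollary \ref{first}, $\Lambda_0:=\lambda_{0,*}(D_0)>0$. Fix $\Lambda>\Lambda_0$. If $n\ge5$, Proposition \ref{five} allows us to take $\Lambda$ so large that
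\begin{equation}\label{tail}
[\Lambda/2,\infty)\subset\G(\Theta)\qquad\text{whenever }D_0\subset\Theta\subset\{x_1>\alpha\}.
\end{equation}
Let $\theta>1$ be smaller than the ratio of the second to the first Dirichlet eigenvalue of $-\Delta$ in a ball of $\R^n$. Choose
\[
0<\nu_1\le\dots\le\nu_{M+1}<\min\{\theta\nu_1,\Lambda_0\}
\]
so that, for $1\le m\le M$, we have $\nu_m<\nu_{m+1}$ exactly when $m\in E_0$. For $m\in E_0$ set $\tau_m:=\frac12(\nu_m+\nu_{m+1})$.

\emph{Step 2: The distant balls.} On balls of bounded radius centered on $\{x_1=T\}$, the function $(x_1/T)^k$ tends to $1$ uniformly as $T\to\infty$. So do the ratios between the eigenvalues of $L$ and those of $-\Delta$. The first eigenvalue depends continuously on the radius. Hence, for large $T$ and every $\nu\in[\nu_1,\Lambda]$, there is such a ball $D(\nu)$, of uniformly bounded radius, in which $L$ has first eigenvalue $\nu$ and second eigenvalue larger than $\theta\nu>\nu_{M+1}$.

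If $m\in E_0$ and $\nu\notin(\nu_m,\nu_{m+1})$, then $D(\nu)$ has no eigenvalue in $(\tau_m,\nu_{m+1})$. By Lemma \ref{spec}, every nontrivial solution in $D(\nu)$ with $\lambda=\tau_m$ satisfies
\begin{equation}\label{far}
|u|_p^{p-2}\ge(1-\tau_m/\nu_{m+1})(T/2)^{2k/n}S>\sigma,
\end{equation}
provided $T$ is large. We fix such a $T$, with all these balls to the right of $\overline{D_0}$.

Divide $[\nu_{M+1},\Lambda]$ into $P$ equal parts by points $\nu_{M+1}<\dots<\nu_{M+1+P}=\Lambda$. Let $D$ be the union of $D_0$ and the balls $D(\nu_i)$, $1\le i\le M+1+P$, translated in $x'$ so that their closures are disjoint. Then $\mu(D)\le CP$ with $C$ independent of $P$. As $2/n<1$, we may fix $P$ such that $\Lambda/P<\sigma\mu(D)^{-2/n}$.

The spectrum of $D$ is the union of the spectra of its components, and $\lambda_1(D_0)>\Lambda_0$. So $\lambda_i(D)=\nu_i$ for $1\le i\le M+1$, and $\lambda_{m_1}(D)=\Lambda$ for some $m_1>M+1$. Moreover,
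\begin{equation}\label{small}
\lambda_{m+1}(D)-\lambda_m(D)<\sigma\mu(D)^{-2/n}\qquad\text{if }1\le m<m_1,\ m\notin E_0 .
\end{equation}

\emph{Step 3: Joining the balls.} Let $\Theta^*\supset D$ be a large ball tangent to $\{x_1=\alpha\}$ at the same point as $D_0$. Joining the components of $D$ by thin tubes, we obtain smooth connected domains $\Theta_l$ with $D\subset\Theta_l\subset\Theta^*$ and $\mu(\Theta_l\smallsetminus D)\to0$. A weak limit of functions $u_l\in H^1_0(\Theta_l)$ vanishes almost everywhere outside $D$, so it belongs to $H^1_0(D)$. The minimax principle and Rellich's theorem then give $\lambda_i(\Theta_l)\to\lambda_i(D)$ for every $i$.

By \eqref{gap} and \eqref{small}, for large $l$ the set $E(\Theta_l)$ contains no $m\notin E_0$ with $1\le m<m_1$. If $n\ge5$ it contains no $m\ge m_1$ either, by \eqref{tail}. It contains $0$ by Corollary \ref{first}.

Finally, let $m\in E_0$. For large $l$,
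\[
\lambda_m(\Theta_l)<\tau_m<\tfrac12(\tau_m+\nu_{m+1})<\lambda_{m+1}(\Theta_l).
\]
Suppose that $\tau_m\in\G(\Theta_l)$ for infinitely many $l$. By Proposition \ref{nonvan}, a subsequence of the corresponding ground states has a nonzero weak limit $u\in H_0^1(D)$. It solves the equation in $D$ with $\lambda=\tau_m$, and $|u|_p^{p-2}\le\sigma$. But $u$ vanishes in each $D(\nu_i)$ by \eqref{far}. It vanishes in $D_0$ by \eqref{char}, because $\tau_m<\Lambda_0$. This contradiction shows that $m\in E(\Theta_l)$ for all large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (a) follows from \eqref{old}, the inclusion $\G\subset(0,\infty)$ and Corollary \ref{attained}. Statement (b) follows from Corollary \ref{first}; the first inequality is strict because $\lambda_{0,*}\in\G$. For $n\ge5$, statement (c) is Proposition \ref{five} applied to a ball of radius $\min\{r,\delta\alpha/2\}$ touching $\{x_1=\alpha\}$. For $n=4$ and $n=3$ it is given by Propositions \ref{four} and \ref{three}. By (b) and (c), $E(\Theta)$ always contains $0$, and it is finite if $n\ge5$. Together with Proposition \ref{pattern}, this proves (d).
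\end{proof}

\section{An open question and some comments}\label{sec:open}

\begin{problem}
Let $n=3$ or $n=4$. Is $E(\Theta)$ finite for every $\Theta$?
\end{problem}

By \eqref{gap}, $E(\Theta)$ is finite whenever $\limsup_{m\to\infty}(\lambda_{m+1}-\lambda_m)<\sigma\mu(\Theta)^{-2/n}$. So a counterexample must have infinitely many spectral gaps of a fixed size. The proof of Proposition \ref{five} does not extend to these dimensions, because the error $\int_{B_1}U_\varepsilon^q$ then dominates the gain $\int_{B_1}U_\varepsilon^2$.

The question is also meaningful for $k=0$ and $n=3$, where \cite{cp} provides an interval of existence to the left of each eigenvalue. The facts \eqref{minimax} hold for constant weights, and the proofs of Lemmas \ref{dual} and \ref{poisson} and of Proposition \ref{three} do not use $k\ge1$. Hence the classical Brezis-Nirenberg problem, in any bounded smooth domain of $\R^3$, has a ground state for a set of parameters of lower density greater than $5/8$.

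\end{document}
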